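\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{cor}[thm]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{\sc Example}
\newtheorem{de}[thm]{\sc Definition}
\newtheorem{rem}[thm]{\sc Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\ddb}{\partial\bar{\partial}}

\begin{document}
\title[Harmonic extension and Paneitz operators]{Euclidean harmonic
extension and the non-negativity of CR Paneitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32V05, 32V20; Secondary 32V15}

\begin{abstract}
Let $M$ be a closed, connected, strictly pseudoconvex hypersurface in
$\C^2$. We write the quadratic form of its CR Paneitz operator as a sum
of two squared $L^2$ norms, both formed from the complex Hessian of the
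Euclidean harmonic extension. The proof uses only Stokes' theorem and
the classical Dirichlet problem. The deformation theorem of Chanillo,
Chiu and Yang follows, without its analyticity and smallness assumptions
and without its conditions on the initial Paneitz operator. The same
argument removes the analysis of asymptotically complex hyperbolic
metrics from Takeuchi's proof of non-negativity for all embeddable
structures.
\end{abstract}

\maketitle

\section{Introduction}

Our conventions are those of \cite{Le} and \cite{CCY2}. By
$(M,J,\theta)$ we always mean a closed, connected pseudohermitian
three-manifold with positive Levi form. Functions are smooth and
complex-valued unless we say otherwise. Let $T$ be the Reeb field of
$\theta$, let $Z_1$ be a local section of $T_{1,0}$ of unit length for
the Levi form, and put $Z_{\bar1}=\overline{Z_1}$. The coframe
$\{\theta,\theta^1,\theta^{\bar1}\}$ dual to $\{T,Z_1,Z_{\bar1}\}$ obeys
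the structure equations
\begin{equation}\label{str}
d\theta=i\theta^1\wedge\theta^{\bar1},\qquad
d\theta^{\bar1}=\theta^{\bar1}\wedge\theta_{\bar1}{}^{\bar1}
+A_{11}\,\theta\wedge\theta^1 .
\end{equation}
Here $\theta_1{}^1=-\theta_{\bar1}{}^{\bar1}$ is the purely imaginary
connection form and $A_{11}$ is the torsion. Wedge products are
normalized by $(\theta^1\wedge\theta^{\bar1})(Z_1,Z_{\bar1})=1$. We
orient $M$ by the volume form
\[
dV=\theta\wedge d\theta=i\,\theta\wedge\theta^1\wedge\theta^{\bar1}.
\]

For a function $\varphi$ we write
$d\varphi=\varphi_1\theta^1+\varphi_{\bar1}\theta^{\bar1}+\varphi_0\theta$.
The covariant derivatives of a form $\eta_{\bar1}\theta^{\bar1}$ are
given by
\begin{equation}\label{cov}
d\eta_{\bar1}-\eta_{\bar1}\theta_{\bar1}{}^{\bar1}
=\eta_{\bar1,1}\theta^1+\eta_{\bar1,\bar1}\theta^{\bar1}
+\eta_{\bar1,0}\theta,
\end{equation}
and those of a form $\sigma_1\theta^1$ by the conjugate rule. Commas are
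dropped from derivatives of functions. In particular $\varphi_{\bar11}$
is a globally defined function, and
$\varphi_{\bar111}=Z_1\varphi_{\bar11}$. Since
$d(i\theta\wedge\sigma_1\theta^1)=\sigma_{1,\bar1}\,dV$, Stokes' theorem
and conjugation give the divergence formulas
\begin{equation}\label{div}
\int_M\sigma_{1,\bar1}\,dV=0,\qquad \int_M\eta_{\bar1,1}\,dV=0.
\end{equation}

Consider the third order operator
\begin{equation}\label{P3}
P_3\varphi=(P_3\varphi)_1\,\theta^1,\qquad
(P_3\varphi)_1=\varphi_{\bar111}+iA_{11}\varphi_{\bar1}.
\end{equation}
By \cite[Proposition 3.4]{Le}, a real function is annihilated by $P_3$
exactly when it is CR-pluriharmonic, that is, locally the real part of a
CR function. We call a complex function CR-pluriharmonic if its real and
imaginary parts are.

\begin{de}
The divergence $P_4\varphi=(P_3\varphi)_{1,\bar1}$ is called the CR
Paneitz operator. We call it non-negative, and write $P_4\geq0$, when
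$\int_M(P_4\varphi)\bar\varphi\,dV\geq0$ for every $\varphi$.
\end{de}

The sign of $P_4$ is tied to the embedding problem. Chanillo, Chiu and
Yang \cite{CCY1} showed that $M$ embeds in some $\C^n$ if $P_4\geq0$ and
the CR Yamabe constant is positive. On Rossi's non-embeddable spheres,
by contrast, $P_4$ has a negative eigenvalue \cite[Example 1.6]{CCY2}.
The main theorem of \cite{CCY2} is the following partial converse to the
embedding criterion. In it, $P_4^t$ denotes the Paneitz operator of
$(M,J_t,\theta)$.

\begin{thm}[{Chanillo--Chiu--Yang \cite[Theorem 1.7]{CCY2}}]\label{ccy}
Let $(M,J_t,\theta)$ be a family of smooth structures, real-analytic in
$t$, each of which embeds in $\C^2$. Suppose that $P_4^0\geq0$ and that
$\ker P_4^0$ is the space of CR-pluriharmonic functions of $J_0$. Then
there is $\delta>0$ such that $P_4^t\geq0$ whenever $|t|<\delta$.
\end{thm}

The proof in \cite{CCY2} combines a closed range theorem for $P_4$,
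Epstein's perturbation theory of small eigenvalues, and Lempert's
stability theorem for CR functions. Case, Chanillo and Yang \cite{CaCY}
carried the deformation method further.

Takeuchi \cite{T1} then proved that $P_4\geq0$, with kernel the
CR-pluriharmonic functions, on every embeddable $M$; see also his survey
\cite{T2}. His argument is the simplest earlier route to Theorem
\ref{ccy} that we know. He fills $M$ by a domain $\{\rho<0\}$ and gives
it a complete, asymptotically complex hyperbolic K\"ahler metric. The
Laplacian of this metric degenerates at $M$. A harmonic extension of the
form $F+G\rho^2\log(-\rho)$ is obtained from a formal expansion, Borel's
lemma, and the resolvent theorem of Epstein, Melrose and Mendoza
\cite{EMM}. Stokes' theorem is then applied on an exhaustion of the
domain.

We show that the ordinary Laplacian of $\mathbb{R}^4$ is enough. Let
$z_j=x_j+iy_j$ be the coordinates of $\C^2$, and let
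$dm=dx_1\wedge dy_1\wedge dx_2\wedge dy_2$. The result of Section
\ref{harm} is:

\begin{thm}\label{main}
Let $(M,J,\theta)$ be embedded in $\C^2$, and let $\Omega$ be the
bounded domain that it encloses. Given $\varphi\in C^\infty(M)$, let $U$
be its Euclidean harmonic extension to $\overline\Omega$. Then
\begin{equation}\label{squares}
\begin{split}
\int_M(P_4\varphi)\bar\varphi\,dV
&=4\int_\Omega\sum_{j,k=1}^2
\Big|\frac{\partial^2U}{\partial z_j\partial\bar z_k}\Big|^2dm\\
&\qquad+\int_M\big|\ddb U(Z_1,Z_{\bar1})\big|^2\,dV .
\end{split}
\end{equation}
In particular $P_4\geq0$. Moreover, $P_4\varphi=0$ if and only if
$\varphi$ is CR-pluriharmonic.
\end{thm}

Applying this to each member of a family, we obtain:

\begin{cor}\label{deform}
For an arbitrary family $(M,J_t,\theta)$, one has $P_4^t\geq0$ at every
$t$ for which $J_t$ embeds in $\C^2$. In particular Theorem \ref{ccy}
holds.
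\end{cor}

\begin{rem}\label{credit}
The idea of proving $P_4\geq0$ by integrating the square of a trace-free
$(1,1)$-form over a filling is Takeuchi's, and he traces it to Siu
\cite{Si} and Sampson \cite{Sa}. His complete metric serves to make the
tangential Hessian $h=\ddb U(Z_1,Z_{\bar1})$ of the extension vanish on
$M$. When $h=0$, our boundary computation amounts to
\cite[Lemmas 3.2 and 4.1]{T1}. The observation made here is that $h$ need
not vanish. For any smooth extension, the terms linear in $h$ form a
divergence, and the remaining term $|h|^2$ has the favorable sign. So the
complete metric, the logarithmic expansion, the theorem of \cite{EMM} and
the passage to the limit can all be omitted.
\end{rem}

\begin{rem}
Formula \eqref{squares} is of Reilly type. X.~Wang \cite{W} proved a
Reilly formula for the complex Hessian on K\"ahler domains, with boundary
terms written through the second fundamental form and the normal
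derivative. He applied it to the ordinary harmonic extension of a CR
function. Our interior integrand is the same as his, but we arrange the
boundary terms as the Paneitz form and a square. We use no result from
\cite{CCY2}, \cite{T1} or \cite{W}.
\end{rem}

Section \ref{surf} carries the proof over to domains in any complex
surface, and so recovers Takeuchi's theorem in full. That section is not
needed for Theorem \ref{ccy}.

\section{Extensions of a function to the interior}\label{harm}

In this section $M$ is a hypersurface in $\C^2$ with the induced CR
structure. By the Jordan--Brouwer separation theorem it is the boundary
of a bounded domain $\Omega$. The only analytic fact we quote is the
solvability of the Dirichlet problem \cite[Theorem 8.14]{GT}: on a
bounded domain with smooth boundary in Euclidean space, every smooth
boundary function has a unique harmonic extension that is smooth up to
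the boundary. We write $\alpha|_M$ for the pullback of a form $\alpha$
to $M$.

It is standard that $dV$ orients $M$ as the boundary of $\Omega$. Since
the sign matters, we recall why. Let $\rho$ be a defining function,
negative exactly on $\Omega$. Then $\theta=f\cdot i\db\rho|_M$ with $f$
real and nowhere zero. Let $p$ be a point of $\overline\Omega$ farthest
from the origin. After a unitary change of coordinates and a scaling of
$\rho$, we have $d\rho=dx_2$ at $p$. At that point
$i\db\rho|_M=\frac12dy_2$, and so
\begin{equation}\label{orient}
dV=f^2\,\frac{\partial^2\rho}{\partial z_1\partial\bar z_1}\;
dy_2\wedge dx_1\wedge dy_1 .
\end{equation}
The tangent plane at $p$ misses $\Omega$, so the restriction of $\rho$
to it has a minimum at $p$. The coefficient in \eqref{orient} is
therefore non-negative, and it is positive because $dV\neq0$. As
$\partial/\partial x_2$ points outward, $dV$ gives the boundary
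orientation at $p$, and hence on all of the connected manifold $M$.

The following identity holds for every extension, harmonic or not.

\begin{prop}\label{key}
Let $U\in C^\infty(\overline\Omega)$. Define functions on $M$ by
$\varphi=U|_M$ and $h=\ddb U(Z_1,Z_{\bar1})$. Then
\begin{equation}\label{identity}
\int_M(P_4\varphi)\bar\varphi\,dV
=\int_\Omega\ddb\overline U\wedge\ddb U+\int_M|h|^2\,dV .
\end{equation}
\end{prop}

\begin{proof}
Note that $h$ does not depend on the choice of the unit vector $Z_1$.
The form $\db U$ vanishes on $Z_1$ and agrees with $dU$ on $Z_{\bar1}$.
Hence, with $g=-i\,\db U(T)$,
\[
\db U|_M=\varphi_{\bar1}\theta^{\bar1}+ig\,\theta .
\]
We apply $d$ and use \eqref{str} and \eqref{cov}:
\begin{equation*}
\begin{split}
\ddb U|_M&=(\varphi_{\bar11}-g)\,\theta^1\wedge\theta^{\bar1}
-i(g_1+iA_{11}\varphi_{\bar1})\,\theta\wedge\theta^1\\
&\qquad+(\varphi_{\bar10}-ig_{\bar1})\,\theta\wedge\theta^{\bar1}.
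\end{split}
\end{equation*}
The first coefficient is $h$, so $g=\varphi_{\bar11}-h$. By \eqref{P3}
we have, modulo $\theta\wedge\theta^{\bar1}$,
\begin{equation}\label{two}
\ddb U|_M\equiv h\,\theta^1\wedge\theta^{\bar1}
-i\big((P_3\varphi)_1-h_1\big)\,\theta\wedge\theta^1 .
\end{equation}
Replacing $U$ by $\overline U$ replaces the complex Hessian by its
conjugate transpose, and thus $h$ by $\bar h$. So with
$\psi=\bar\varphi$, the formula just found for $g$ gives
\begin{equation}\label{one}
\db\overline U|_M=\psi_{\bar1}\theta^{\bar1}
+i(\psi_{\bar11}-\bar h)\,\theta .
\end{equation}
The form \eqref{one} has zero wedge product with
$\theta\wedge\theta^{\bar1}$. Multiplying \eqref{one} by \eqref{two}, we
therefore get
\begin{equation*}
\begin{split}
(\db\overline U\wedge\ddb U)|_M
&=\big[-\psi_{\bar1}\big((P_3\varphi)_1-h_1\big)
+(\psi_{\bar11}-\bar h)h\big]\,dV\\
&=\big[\psi P_4\varphi-|h|^2
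-\big(\psi(P_3\varphi)_1\big)_{,\bar1}
+(h\psi_{\bar1})_{,1}\big]\,dV .
\end{split}
\end{equation*}
Now integrate over $M$. The last two terms disappear by \eqref{div}, and
by Stokes' theorem the left side gives
$\int_\Omega\ddb\overline U\wedge\ddb U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $H_{jk}=\partial^2U/\partial z_j\partial\bar z_k$, so that
\[
\ddb U=\sum_{j,k}H_{jk}\,dz_j\wedge d\bar z_k,\qquad
\ddb\overline U=\sum_{j,k}\overline{H_{kj}}\,dz_j\wedge d\bar z_k .
\]
Harmonicity of $U$ means that $H_{22}=-H_{11}$. Since
$dz_1\wedge d\bar z_1\wedge dz_2\wedge d\bar z_2=-4\,dm$, we find
\begin{equation}\label{point}
\begin{split}
\ddb\overline U\wedge\ddb U
&=4\big(|H_{12}|^2+|H_{21}|^2
-\overline{H_{11}}H_{22}-\overline{H_{22}}H_{11}\big)\,dm\\
&=4\sum_{j,k}|H_{jk}|^2\,dm .
\end{split}
\end{equation}
Inserting this in \eqref{identity} gives \eqref{squares}, and so
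$P_4\geq0$. This already proves Corollary \ref{deform} and Theorem
\ref{ccy}.

If $P_4\varphi=0$, then \eqref{squares} shows that all $H_{jk}$ vanish
on $\overline\Omega$. Hence $\ddb$ annihilates $\operatorname{Re}U$ and
$\operatorname{Im}U$. Formula \eqref{two}, applied to these two
functions, gives
$P_3\operatorname{Re}\varphi=P_3\operatorname{Im}\varphi=0$, so $\varphi$
is CR-pluriharmonic. Conversely, a CR-pluriharmonic $\varphi$ has
$P_3\varphi=0$, and therefore $P_4\varphi=0$.
\end{proof}

\section{The Paneitz operator for domains in a surface}\label{surf}

No metric on $\Omega$ appears in Proposition \ref{key}, and
\eqref{point} is a computation at a single point. We may therefore
replace the Euclidean metric by any Hermitian metric, K\"ahler or not.

We need the Dirichlet problem in the following form
\cite[Chapter 5, \S\S1--2]{Ta}. Let $\overline\Omega$ be a compact,
connected Riemannian manifold with non-empty smooth boundary, and let
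$L$ be its Laplacian plus a smooth real vector field. Then every smooth
boundary function has an extension $U\in C^\infty(\overline\Omega)$ with
$LU=0$. Indeed, this boundary problem has index zero, and the maximum
principle gives uniqueness.

\begin{prop}\label{general}
Suppose that $M$ is the boundary of a relatively compact, strictly
pseudoconvex domain $\Omega$ in a complex surface. Then $P_4\geq0$, and
$P_4\varphi=0$ if and only if $\varphi$ is CR-pluriharmonic.
\end{prop}

\begin{proof}
At any point of $M$, choose holomorphic coordinates with $d\rho=dx_2$
there. The coefficient in \eqref{orient} is positive by strict
pseudoconvexity. So $dV$ gives the boundary orientation, and the proof
of Proposition \ref{key} applies unchanged.

Fix a Hermitian metric on the surface, and let $LU$ be the trace of the
complex Hessian of $U$ in this metric. The operator $L$ is real, it
annihilates constants, and up to a constant factor it has the principal
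symbol of the Laplacian. Thus $\varphi$ has an extension
$U\in C^\infty(\overline\Omega)$ with $LU=0$.

Given a point of $\Omega$, choose holomorphic coordinates in which the
metric is Euclidean at that point. There $H_{22}=-H_{11}$, and
\eqref{point} holds. So $\ddb\overline U\wedge\ddb U$ is non-negative,
and vanishes only where $\ddb U=0$. Both assertions now follow from
\eqref{identity} and \eqref{two}, as in the proof of Theorem \ref{main}.
\end{proof}

If $M$ embeds in some $\C^n$, then it is the boundary of a strictly
pseudoconvex domain in a smooth projective surface. This follows from
theorems of Harvey and Lawson \cite[Theorem 10.4]{HL} and Lempert
\cite[Theorem 8.1]{Lem}. It is also the first step in \cite{T1}, and we
do not simplify it. Together with Proposition \ref{general} it yields:

\begin{cor}[{Takeuchi \cite[Theorem 1.1]{T1}}]
If $(M,J,\theta)$ embeds in some $\C^n$, then $P_4\geq0$, and the kernel
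of $P_4$ in $C^\infty(M)$ is the space of CR-pluriharmonic functions.
\end{cor}

\section{Further Remarks}

Both terms on the right of \eqref{squares} contribute, even on the
sphere. The following computation shows this and also checks the
constants.

\begin{exa}
Let $\Omega$ be the unit ball, with $\theta=i\db|z|^2\big|_{S^3}$ and
$Z_1=\bar z_2\,\partial/\partial z_1-\bar z_1\,\partial/\partial z_2$.
For $p,q\geq1$, take the harmonic polynomial $U=z_1^p\bar z_2^q$. The
only non-zero entry of its complex Hessian is
$H_{12}=pq\,z_1^{p-1}\bar z_2^{q-1}$, and $h=-pq\,\varphi$. We have
\[
\int_\Omega|z_1|^{2a}|z_2|^{2b}\,dm=\frac{\pi^2\,a!\,b!}{(a+b+2)!},
\qquad
\|\varphi\|^2_{L^2(S^3)}=\frac{4\pi^2\,p!\,q!}{(p+q+1)!}.
\]
So the interior term of \eqref{squares} is $pq(p+q+1)\|\varphi\|^2$, and
the boundary term is $p^2q^2\|\varphi\|^2$. Their sum is
$p(p+1)q(q+1)\|\varphi\|^2$. On the other hand $A_{11}=0$,
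$\varphi_{\bar11}=-q(p+1)\varphi$ and $\varphi_{1\bar1}=-p(q+1)\varphi$.
The definition of $P_4$ thus gives $P_4\varphi=p(p+1)q(q+1)\varphi$, in
agreement with \eqref{squares}.
\end{exa}

Embeddability enters our argument only through the existence of a
complex filling. Takeuchi asks in \cite{T2} whether $P_4\geq0$ can be
derived directly from the closed range property of the Kohn Laplacian.
The proof given here does not answer that question.

\end{document}
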